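\documentclass[reprint,nofootinbib,amsmath,amssymb,prd]{revtex4-1}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\FF{\mathcal{F}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\pd{\partial}
\def\zb{{\bar z}}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Meissner effect for black holes without axial symmetry
and with general matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"urlebeck and Scholtz showed that axially symmetric extremal horizons
expel external electromagnetic fields, and asked whether the symmetry is
needed. We prove that it is not, for almost isolated horizons of any genus
pierced by any finite number of strings. Next, we remove the isotropy of the
stresses along the horizon, on which their argument also relies. For a
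stationary extremal horizon and arbitrary matter obeying the dominant energy
condition, the flux through any part of the horizon is bounded by the total
flux. Moreover, the magnetic flux of an electrically charged horizon never
exceeds that of the extremal Kerr-Newman black hole with the same charge and
angular momentum. Finally, we give an exact Einstein-Maxwell-scalar solution
whose uncharged extremal horizon is threaded by flux. Thus, some condition on
the matter is indispensable.
\end{abstract}

\maketitle

\section{Introduction}

As a black hole approaches extremality, the lines of an aligned external
magnetic field are pushed out of its horizon. This Meissner effect was found
for test fields \cite{Wald,King,BJ} and later in exact magnetized solutions
\cite{KV,GPP,BH,Siahaan}. It has recently been studied for coupled
perturbations of the Kerr-Newman metric as well \cite{Gralla}.

G\"urlebeck and Scholtz \cite{GS17,GS18} gave a quasi-local derivation. They
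solved two constraints on an axially symmetric, extremal, almost isolated
horizon, which may have conical points at its poles. The resulting flux
density depends only on horizon data and vanishes with the charge. They left
open whether the axial symmetry can be dropped.

For smooth extremal horizons in pure Einstein-Maxwell theory, the answer now
follows from intrinsic rigidity \cite{DL,CKL,KL24}. Such a horizon is static
or axially symmetric, and in the latter case it is of Kerr-Newman type
\cite{LP}. Colling \cite{Colling} extended the existence of the symmetry to
all matter obeying the null energy condition; see also \cite{KS}. These
results do not apply to almost isolated horizons with unspecified field
equations, whose metric can be arbitrary. Nor do they decide the Meissner
effect in the presence of other matter. Indeed, we will exhibit horizons that
have all the symmetries of \cite{Colling} and do not expel the field.

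The role of the matter deserves a comment. In Sec.~II\,A of \cite{GS18}, the
vanishing of the Ricci component $\Phi_{02}$ on the horizon is inferred from a
condition on $R_{ab}\ell^b$, where $\ell^a$ is the null normal. This vector
does not contain $\Phi_{02}$, so that $\Phi_{02}=0$ is a separate assumption.
It says that the stresses along the horizon are isotropic. This is true in
Einstein-Maxwell theory, but it fails, for example, when a scalar field varies
over the horizon.

The present paper has three aims. First, we answer the question of
\cite{GS18} by proving the Meissner effect from the same two constraints
without any symmetry. Second, we replace isotropy by the dominant energy
condition. The new observation is that the phase of the flux density, used as
a coordinate, turns one component of the Ricci tensor into a harmonic
oscillator. The energy condition then limits the range of this phase, so that
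the fluxes through different parts of the horizon cannot cancel completely.
This also gives sharp bounds for charged black holes. Third, we show by
examples that the effect can fail when neither assumption holds.

Section~\ref{sec:eq} collects the definitions and the constraints. In
Sec.~\ref{sec:ME}, we analyze the constraints and construct the examples. The
resulting Theorems~\ref{th:iso}--\ref{th:ex} are stated and discussed in
Sec.~\ref{sec:disc}.

We use Gaussian units with $c=G=1$ and, unlike \cite{GS18}, the signature
$(-,+,+,+)$. Indices $a,b$ refer to the four-dimensional spacetime and $A,B$
to a slice of the horizon. Equality on the horizon is written $\doteq$.

\section{Black holes in equilibrium}\label{sec:eq}

\subsection{Almost isolated horizons}\label{sec:AIH}

Let $\HH\cong\mathbb R\times\KK$ be a null hypersurface with future-pointing
normal $\ell^a$, where $\KK$ is a closed, connected, oriented surface. We call
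$\HH$ non-expanding if $\ell^a$ has no expansion and no shear and
$R_{ab}\ell^b\doteq R_0\,\ell_a$ for some function $R_0$. (In \cite{GS18}, the
last two properties are derived from an energy condition.) A one-form $X$ is
then defined by
\begin{equation}
 \nabla_Y\ell\doteq-\tfrac12X(Y)\,\ell
 \quad\text{for $Y$ tangent to $\HH$}.
\end{equation}
The horizon is extremal if $X(\ell)=0$. In this case, $X$ and the induced
metric $q$ are independent of the advanced time $v$, where $\ell(v)=1$, and we
regard them as fields on $\KK$. The connection, area element and area of $q$
are denoted by $D_A$, $\dd S$ and $A$. Let $n^a$ be the other null normal of
the slices of constant $v$, with $\ell_an^a=-1$.

\begin{definition}[cf.\ \cite{GS18}]
An extremal non-expanding horizon is \emph{almost isolated} if the shear of
$n^a$ is independent of $v$.
\end{definition}

Let $P_{AB}$ be the pull-back of the spacetime Ricci tensor to a slice. On an
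extremal almost isolated horizon, the evolution equation for the shear reduces
to
\begin{equation}\label{eq:TF}
 \big(D_{(A}X_{B)}-\tfrac12X_AX_B\big)^{\rm TF}=P_{AB}^{\rm TF},
\end{equation}
where TF denotes the trace-free part. The right-hand side is encoded in
$\Phi_{02}$. For $\Phi_{02}\doteq0$, Eq.~\eqref{eq:TF} is the constraint
$\bar\eth\pi+\pi^2=0$ of \cite{GS18} for the spin coefficient
$\pi=-\frac12X(\bar m)$. In a holomorphic coordinate $z$, we have
$q=h\,|\dd z|^2$ and $X^z=2X_\zb/h$, and this constraint reads
\begin{equation}\label{eq:X}
 \pd_\zb X^z=\tfrac12X_\zb X^z .
\end{equation}

Strings are described by finitely many conical points, away from which all
fields are smooth and all equations hold. Near such a point $z=0$, we require
that $h/|z|^{2\beta}$ lies between two positive constants for some $\beta>-1$,
and that the norm $|X|$ and the component $X^z$ are bounded. The cone angle
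$2\pi(1+\beta)$ is arbitrary. These conditions hold for the horizons of
\cite{GS18}, where $X^z=O(|z|)$ at the poles.

\subsection{Stationary horizons}

To treat general matter, we need a stronger notion of equilibrium.

\begin{definition}
An extremal non-expanding horizon is \emph{stationary} if $\ell^a$ has an
extension off $\HH$ such that $\pounds_\ell g_{ab}$ and its first four
derivatives vanish on $\HH$.
\end{definition}

Every degenerate Killing horizon is stationary. In Gaussian null coordinates
around a degenerate Killing horizon, the scaling
$(v,r)\mapsto(v/\epsilon,\epsilon r)$ with $\epsilon\to0$ produces the
near-horizon metric \cite{KL13}
\begin{equation}\label{eq:NHG}
 g_0=r^2H\,\dd v^2+2\,\dd v\,\dd r+2r\,X\,\dd v+q,
\end{equation}
where $H$ is a function on $\KK$. Moreover, Eq.~\eqref{eq:TF} is completed to
\begin{equation}\label{eq:full}
 P_{AB}=K_{\rm G}\,q_{AB}+D_{(A}X_{B)}-\tfrac12X_AX_B,
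\end{equation}
with $K_{\rm G}$ the Gaussian curvature of $q$.

For a general stationary horizon, we Lie drag the metric along $\ell^a$ from a
hypersurface transverse to $\HH$. This gives a metric with a Killing horizon
that differs from the original one by $O(r^5)$. After the scaling, the
difference and its first two derivatives are $O(\epsilon)$ at $v=0$. Hence,
Eq.~\eqref{eq:full} still holds and the rescaled curvature at $v=0$ converges
to that of $g_0$. In particular, if $R_{ab}u^au^b\ge0$ for all null vectors
$u^a$ near $\HH$, the same is true for $g_0$, cf.\ \cite{Colling}.

\subsection{The electromagnetic field}

Let $e_1,e_2$ be an oriented orthonormal frame of a slice. We combine the
electric and magnetic flux densities $E=F(\ell,n)$ and $B=F(e_1,e_2)$, and
likewise the charges, into
\begin{equation}
 \FF=E-\ii B,\qquad \QQ=\frac1{4\pi}\oint_\KK\FF\,\dd S .
\end{equation}
Thus, $\FF$ is twice the Newman-Penrose scalar $\phi_1$.

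We say that the field is \emph{stationary on $\HH$} if, as in \cite{GS18}, the
Maxwell equations hold on $\HH$ with a current proportional to $\ell^a$,
$\phi_0\doteq0$, and $\phi_2$ is independent of $v$. We also require $\FF$ to
be bounded at conical points. No axial symmetry of the field is assumed. Then
$\FF$ is independent of $v$ and satisfies the second constraint of
\cite{GS18}, $\bar\delta\phi_1+2\pi\phi_1=0$, which in our notation is
\begin{equation}\label{eq:F}
 \pd_\zb\FF=X_\zb\,\FF .
\end{equation}
From here on, $\pi$ always denotes the number.

\subsection{Energy conditions}

A symmetric tensor $T$ is \emph{dominant} if $T(u,w)\ge0$ for all
future-pointing causal vectors $u,w$. We consider two conditions on the
Einstein tensor near $\HH$:
\begin{itemize}
\item[(E1)] $G_{ab}$ is dominant;
\item[(E2)] $M_{ab}=G_{ab}-8\pi T^{\rm EM}_{ab}$ is dominant.
\end{itemize}
Here $T^{\rm EM}_{ab}$ is the Maxwell energy-momentum tensor. Condition (E1)
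involves no field equations and allows $F_{ab}$ to be a test field. Condition
(E2) implies (E1). It holds in general relativity if the cosmological constant
is non-negative and the remaining matter obeys the dominant energy condition.

For $T=G$ or $T=M$, we have $T_{ab}\ell^b\propto\ell_a$ on $\HH$. Put
$\rho=T(\ell,n)$ and $p_i=T(e_i,e_i)$. The null vectors
$u_\pm=\ell\pm se_i+\frac12s^2n$ give
\[
 T(u_+,u_\pm)=s^2(\rho\pm p_i)+O(s^3),
\]
so that dominance implies $\rho\ge|p_i|$. Since $\phi_0\doteq0$, the tensor
$8\pi T^{\rm EM}$ has $\rho=p_1=p_2=|\FF|^2$. Reversing the trace, we find
\begin{equation}\label{eq:Ppos}
 \frac{\rho+p_2}2+\frac{\rho-p_1}2=
 \begin{cases}
  P(e_2,e_2), & T=G,\\
  P(e_2,e_2)-|\FF|^2, & T=M.
 \end{cases}
\end{equation}
Therefore, (E1) gives $P\ge0$ and (E2) gives $P\ge|\FF|^2q$.

\section{The Meissner effect}\label{sec:ME}

Following \cite{GS18}, we understand the Meissner effect as the statement that
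$\FF$ is fixed by the horizon and is independent of the exterior data. More
precisely, $\FF$ should be determined by $q$, $X$ and $\QQ$. Because
Eq.~\eqref{eq:F} is linear, this is equivalent to the implication
$\QQ=0\Rightarrow\FF\equiv0$.

\subsection{Constraints for isotropic stresses}\label{sec:iso}

In this subsection, we use only Eqs.~\eqref{eq:X} and \eqref{eq:F}. The
holomorphic vector field and the counting of zeros that appear below are known
for smooth horizons \cite{CST,DKLS,KL24}. Our evaluation of the charge is a
localization argument in the spirit of \cite{DH}.

Around any point, conical or not, $X_\zb=O(|z|^\beta)$ belongs to $L^p$ for
some $p>2$. Its Cauchy transform on a small disc is therefore a continuous
function $s$ with $\pd_\zb s=X_\zb$ \cite{Vekua}. By the constraints,
$e^{-s}\FF$ and $e^{-s/2}X^z$ are holomorphic on the punctured disc. They are
bounded and so extend across $z=0$.

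Since $\KK$ is connected, each of $\FF$ and $X^z\pd_z$ either vanishes
identically or has only isolated zeros of positive index. The indices of a
complex function add up to zero, and those of a vector field add up to the
Euler characteristic. Thus, a solution $\FF\not\equiv0$ has no zeros.

If $X\equiv0$, then $\FF$ is holomorphic and hence constant. Suppose that
$X\not\equiv0$, so that $\KK$ is a sphere or a torus. On a torus, $X^z$ would
have no zeros and $\dd z/X^z$ would be a bounded global one-form. But
Eq.~\eqref{eq:X} gives $\dd(\dd z/X^z)=-\frac\ii2\dd S$, and Stokes' theorem
would yield $A=0$. Consequently, $\KK$ is a sphere and $X^z$ has two zeros
$z_1,z_2$, which may coincide.

Let $\FF\not\equiv0$. On the sphere, we can choose a continuous function $W$
with $W^2=1/\FF$. With $V=WX^z$, the constraints become
\begin{equation}\label{eq:VW}
 \pd_\zb V=0,\qquad \pd_\zb W=-\tfrac14hV .
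\end{equation}
Hence, $V\pd_z$ is a holomorphic vector field with the zeros $z_1,z_2$. We put
$W_j=W(z_j)$ and consider
\begin{equation}
 \Omega=\frac{(W-W_1)(W-W_2)}{W}\,\frac{\dd z}{V}.
\end{equation}
Away from the zeros and the conical points, Eq.~\eqref{eq:VW} implies
\begin{equation}
 \dd\Omega=-\tfrac\ii2\,(1-W_1W_2\,\FF)\,\dd S .
\end{equation}

None of the excluded points contributes to Stokes' theorem. At a conical point
with $V\neq0$, the form $\Omega$ is bounded. At a simple zero of $V$, it is
$o(|z|^{-1})$ by the continuity of $W$. At a double zero,
$\pd_\zb W=O(|z|^{2\beta+2})$ is bounded, so that $W$ is H\"older continuous
with any exponent $\alpha<1$ \cite{Vekua}. Taking $\alpha>\frac12$, we again
get $\Omega=O(|z|^{2\alpha-2})=o(|z|^{-1})$. It follows that
$A=4\pi\QQ\,W_1W_2$, and hence
\begin{equation}\label{eq:mean}
 \Big(\frac{4\pi\QQ}{A}\Big)^2=\FF(z_1)\,\FF(z_2)\neq0 .
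\end{equation}
Every non-trivial solution therefore carries charge. For the axially symmetric
solution $\phi_1=c_\phi/(c_\pi+\zeta)^2$, Eq.~\eqref{eq:mean} agrees with the
integral $\oint\phi_1\dd S=Ac_\phi/(c_\pi^2-1)$ of \cite{GS18}.

The constraints themselves do not force any symmetry. Take any smooth metric
on the sphere and any non-zero holomorphic vector field. The second equation
in \eqref{eq:VW} is solvable, because every $(0,1)$-form on the sphere is
$\bar\pd$-exact. After adding a constant, $W$ has no zeros. Then $X^z=V/W$ and
$\FF=W^{-2}$ solve both constraints, and the metric \eqref{eq:NHG} contains a
horizon with these data.

\subsection{Axial symmetry}\label{sec:ax}

We now allow $\Phi_{02}\neq0$ and assume instead that $\HH$ is stationary and
that (E1) holds. For a positive function $\Gamma$ on $\KK$, define
\begin{equation}
 K_A=\Gamma X_A+D_A\Gamma,\qquad C=\Gamma H-|K|^2/\Gamma .
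\end{equation}
The replacement $r\mapsto\Gamma r$ brings \eqref{eq:NHG} to the form
\begin{multline}\label{eq:NHG2}
 g_0=\Gamma\,(Cr^2\dd v^2+2\,\dd v\,\dd r)\\
 +q_{AB}(\dd x^A+rK^A\dd v)(\dd x^B+rK^B\dd v).
\end{multline}
We treat two classes of horizons.

(a) \emph{Smooth horizons, with no symmetry assumed.} There is a $\Gamma>0$,
unique up to scale, such that $D_AK^A=0$ \cite{DL}. We use the following
rigidity theorem of Colling \cite{Colling}, in the form of Theorem~1 of
\cite{KS}: if $\KK$ is compact and connected, $D_AK^A=0$, and the metric
\eqref{eq:NHG2} satisfies $R_{ab}u^au^b\ge0$ for all null $u^a$, then
\begin{equation}\label{eq:rigid}
 \pounds_Kq=0,\qquad \pounds_K\Gamma=0,\qquad C=\text{const}.
\end{equation}
Its hypotheses hold by (E1). If $K\not\equiv0$, then $X\not\equiv0$, and the
integrated trace of Eq.~\eqref{eq:full} with $P\ge0$ gives
$\oint K_{\rm G}\dd S>0$. Thus, $\KK$ is a sphere, on which $K$ generates a
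rotation. In adapted coordinates,
\begin{equation}\label{eq:q}
 q=\frac{\dd x^2}{f(x)}+f(x)\,\dd\varphi^2,\qquad
 \dd S=\dd x\wedge\dd\varphi,
\end{equation}
where $\varphi$ has period $2\pi$ and $f>0$ between simple zeros at the poles
$x_\pm$. Smoothness means $|f'(x_\pm)|=2$, where a prime denotes $\dd/\dd x$.

(b) \emph{Axially symmetric horizons with strings at the poles.} Here $q$ has
the form \eqref{eq:q} with arbitrary non-zero $f'(x_\pm)$, and
$X=X_x\dd x+wf\dd\varphi$. We assume that $f,X_x,w,H$ are smooth functions of
$x\in[x_-,x_+]$. The choice $\Gamma=\exp(-\int X_x\dd x)$ gives
$K=\Gamma w\,\pd_\varphi$. Appendix~\ref{app} shows that Eq.~\eqref{eq:rigid}
holds in this case too.

If $K\equiv0$, we call the horizon non-rotating. Then $X=-\dd\ln\Gamma$, and
Eq.~\eqref{eq:F} makes $\Gamma\FF$ holomorphic and hence constant. The phase
of $\FF$ is constant, so that
\begin{equation}\label{eq:static}
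 \oint_\KK|\FF|\,\dd S=4\pi|\QQ| .
\end{equation}

For a rotating horizon of either class, $K=k\,\pd_\varphi$ with a constant
$k$. Reversing $x$ and $\varphi$ if necessary, we take $k>0$. We define a
coordinate $t$ and a number $\chi>0$ by
\begin{equation}\label{eq:t}
 \dd t=\frac k\Gamma\,\dd x,\qquad t(x_\pm)=\pm\chi,
\end{equation}
and denote $\dd/\dd t$ by a dot.

The Ricci tensor of \eqref{eq:NHG2} now has the eigenvalues $R_x$ along
$\pd_x$, $R_\varphi$ along $\pd_\varphi$, and $R_0$ on the orthogonal plane.
We insert $X=(kf\dd\varphi-\dd\Gamma)/\Gamma$ and $K_{\rm G}=-f''/2$ into
Eq.~\eqref{eq:full} and into $R_0=H+\frac12D_AX^A-\frac12|X|^2$ \cite{KL13}.
This gives
\begin{subequations}\label{eq:Ric}
\begin{align}
 R_\varphi&=-\frac{(\Gamma f')'}{2\Gamma}-\frac{k^2f}{2\Gamma^2}
   =-\frac{k^2}{2\Gamma^2}\,(\ddot f+f),\label{eq:Rphi}\\
 R_x-R_\varphi&=\frac{2k^2f}{\Gamma^2}
   \Big(\frac14+\Gamma^{1/2}\,\frac{\dd^2\Gamma^{-1/2}}{\dd t^2}\Big),
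   \label{eq:Rx}\\
 R_0&=\frac C\Gamma-\frac{(f\Gamma')'}{2\Gamma}+\frac{k^2f}{2\Gamma^2}.
\end{align}
\end{subequations}

\subsection{Constraints for general matter}\label{sec:gen}

In the holomorphic coordinate $z=\int\dd x/f+\ii\varphi$, we have
$X_\zb=\pd_\zb(\ii t-\ln\Gamma)$. By Eq.~\eqref{eq:F}, the function
$\Gamma e^{-\ii t}\FF$ is holomorphic away from the poles. It is bounded and
therefore constant. For some $\psi\in\mathbb C$, we obtain
\begin{equation}\label{eq:Fsol}
 \FF=\frac{k\psi}{\Gamma}\,e^{\ii t},\qquad
 \FF\,\dd S=\psi\,e^{\ii t}\,\dd t\wedge\dd\varphi,
\end{equation}
and integration yields
\begin{equation}\label{eq:Q}
 \QQ=\psi\sin\chi .
\end{equation}
Thus, $2\chi$ is the change of the phase of $\FF$ from pole to pole. The
Meissner effect fails exactly when $\chi$ is a multiple of $\pi$.

The energy condition excludes this. By Eq.~\eqref{eq:Rphi}, $P\ge0$ implies
\begin{equation}\label{eq:osc}
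 \ddot f+f\le0,\qquad f(\pm\chi)=0 .
\end{equation}
As in Sturm's comparison theorem, we multiply by $\cos(\pi t/2\chi)$ and
integrate by parts twice:
\begin{equation}\label{eq:sturm}
 \Big(1-\frac{\pi^2}{4\chi^2}\Big)
 \int_{-\chi}^{\chi}f\cos\frac{\pi t}{2\chi}\,\dd t\le0 .
\end{equation}
The integral is positive, and hence
\begin{equation}\label{eq:chi}
 \chi\le\frac\pi2 .
\end{equation}

Two bounds follow. First,
\begin{equation}\label{eq:L1}
 \oint_\KK|\FF|\,\dd S=4\pi|\QQ|\,\frac{\chi}{\sin\chi}\le2\pi^2|\QQ| .
\end{equation}
Second, let $\RR\subset\KK$ be measurable and let $\alpha$ be the phase of
$\int_\RR e^{\ii t}\dd t\,\dd\varphi$. By Eq.~\eqref{eq:chi}, the subset $I$
of $[-\chi,\chi]$ on which $\cos(t-\alpha)>0$ is an interval. Its length is at
most $2\chi\le\pi$, so that
\begin{equation}\label{eq:part}
\begin{split}
 \Big|\int_\RR\FF\,\dd S\Big|
 &\le2\pi|\psi|\int_I\cos(t-\alpha)\,\dd t\\
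 &\le4\pi|\psi|\sin\chi=4\pi|\QQ| .
\end{split}
\end{equation}

\subsection{Charged black holes}\label{sec:charged}

Let $\HH$ be rotating, let (E2) hold, and let $\QQ=Q\neq0$ be real. Any
non-zero charge can be made real by a duality rotation, which leaves
$T^{\rm EM}_{ab}$ unchanged. Then $\psi$ is real and
$B\,\dd S=-\psi\sin t\,\dd t\wedge\dd\varphi$, so that
\begin{equation}\label{eq:Bmax}
 \max_\RR\Big|\int_\RR B\,\dd S\Big|
 =2\pi|\psi|(1-\cos\chi)=2\pi|Q|\tan\frac\chi2 .
\end{equation}

The flux density \eqref{eq:Fsol} extends to the spacetime \eqref{eq:NHG2} as
the field
\begin{equation}\label{eq:NHF}
 F=\dd\big[\psi\cos t\,(\dd\varphi+kr\,\dd v)\big].
\end{equation}
Up to sign, its dual is the same expression with $\sin t$ in place of
$\cos t$. Hence, it solves the source-free Maxwell equations. On $\KK$, the
potential that is regular at the poles is
$\mathcal A_\varphi=\psi(\cos t-\cos\chi)$. The angular momentum of the
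horizon, including its electromagnetic part (see, e.g., \cite{GJR}), is
\begin{equation}\label{eq:J}
\begin{split}
 J&=\frac1{16\pi}\oint_\KK(X_\varphi+4\mathcal A_\varphi E)\,\dd S\\
  &=\frac18\int_{-\chi}^{\chi}f\,\dd t
    +\frac{\psi^2}2\,(\chi-\sin\chi\cos\chi).
\end{split}
\end{equation}

Since $P\ge|\FF|^2q$, the inequality \eqref{eq:osc} improves to
\begin{equation}\label{eq:osc2}
 \ddot f+f\le-2\psi^2 .
\end{equation}
In particular, \eqref{eq:sturm} is strict and $\chi<\pi/2$. The function
$u=\cos t/\cos\chi-1$ is positive between the poles, vanishes at them and
satisfies $\ddot u+u=-1$. Therefore,
\[
 \int_{-\chi}^{\chi}f\,\dd t=-\int_{-\chi}^{\chi}u\,(\ddot f+f)\,\dd t
 \ge4\psi^2(\tan\chi-\chi).
\]
Together with Eqs.~\eqref{eq:Q} and \eqref{eq:J}, this gives
\begin{equation}\label{eq:tan}
 J\ge\tfrac12Q^2\tan\chi .
\end{equation}
The half-angle formula turns Eqs.~\eqref{eq:Bmax} and \eqref{eq:tan} into
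\begin{equation}\label{eq:BJ}
 \Big|\int_\RR B\,\dd S\Big|\le\frac{4\pi|QJ|}{Q^2+\sqrt{Q^4+4J^2}} .
\end{equation}

The extremal Kerr-Newman black hole of mass $m$ has $J=am$, $Q^2=m^2-a^2$ and
$\FF=Q/(m-\ii a\cos\theta)^2$. Hence, $\tan(\chi/2)=a/m$, and \eqref{eq:tan}
is an equality.

Conversely, suppose that a smooth horizon attains \eqref{eq:BJ}. Then
\eqref{eq:osc2} is an equality, so that $f=2\psi^2u$. By Eq.~\eqref{eq:Ppos},
the tensor $M$ has $\rho=p_x=-p_\varphi$. In the spacetime \eqref{eq:NHG2}
with the field \eqref{eq:NHF}, the corresponding tensor has the same $\rho$,
$p_x$, $p_\varphi$ and is divergence-free, which means
\begin{equation}
 p_x'+\frac{f'}{2f}(p_x-p_\varphi)+\frac{\Gamma'}{\Gamma}(\rho+p_x)=0 .
\end{equation}
Thus, $f\Gamma^2\rho$ is constant. It vanishes at the poles, so that
$\rho=p_x=p_\varphi=0$ and $R_x=R_\varphi$. By Eq.~\eqref{eq:Rx},
$\Gamma^{-1/2}$ is a combination of $\cos(t/2)$ and $\sin(t/2)$. The
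smoothness conditions $k|\dot f|=2\Gamma$ at $t=\pm\chi$ now fix $\Gamma/k$.
Consequently, $q$, $X$ and $\FF$ are determined by $Q$ and $\chi$, and they
must be the Kerr-Newman data with these values.

For smooth horizons, $J$ can be traded for the area. Theorem~1.1 of \cite{GJR}
states that a smooth, stable, axially symmetric marginally outer trapped
surface obeys $A\ge4\pi\sqrt{Q^4+4J^2}$ if the non-electromagnetic matter
satisfies the dominant energy condition. We apply it in the spacetime
\eqref{eq:NHG2}, where $M$ is diagonal with $\rho\ge|p_x|,|p_\varphi|$ and
hence dominant. The slice is stable, because all surfaces of constant $v$ and
$r$ have zero outgoing expansion. Inserting the inequality into \eqref{eq:BJ},
we find
\begin{equation}\label{eq:BA}
 \Big|\int_\RR B\,\dd S\Big|\le
 2\pi|Q|\sqrt{\frac{A-4\pi Q^2}{A+4\pi Q^2}} .
\end{equation}

\subsection{Horizons without the Meissner effect}\label{sec:ex}

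Consider a neutral, minimally coupled scalar field $\sigma$ with the
Lagrangian
\begin{equation}\label{eq:Lag}
\begin{gathered}
 R-F_{ab}F^{ab}-\nabla_a\sigma\nabla^a\sigma-2U(\sigma),\\
 U=-3\cosh\big(\sqrt{2/3}\,\sigma\big).
\end{gathered}
\end{equation}
This is the potential of \cite{MTZ}. Besides the Maxwell equations, the field
equations are $\Box\sigma=\dd U/\dd\sigma$ and
\[
 R_{ab}=8\pi T^{\rm EM}_{ab}+\nabla_a\sigma\nabla_b\sigma+Ug_{ab}.
\]
For $0<\gamma<1$ and $x\in[-1,1]$, take the metric \eqref{eq:NHG2} and the
field \eqref{eq:NHF} with
\begin{equation}\label{eq:sol}
\begin{gathered}
 f=1-x^2,\qquad \Gamma=1-\gamma^2x^2,\qquad k=\sqrt8\,\gamma,\\
 C=-7-\gamma^2,\qquad k\psi=2\sqrt{1-\gamma^2},\\
 \sigma=\sqrt6\,\artanh(\gamma x).
\end{gathered}
\end{equation}
The slices are round unit spheres and all fields are smooth. We have
$t=\sqrt8\artanh(\gamma x)$ and $\Gamma^{-1/2}=\cosh(t/\sqrt8)$, as well as
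\[
 U=3-\frac6\Gamma,\qquad |\FF|^2=\frac{4(1-\gamma^2)}{\Gamma^2}.
\]
Using $(\Gamma f')'=4-6\Gamma$, $(f\Gamma')'=6-2\gamma^2-6\Gamma$ and
$k^2f=8(\Gamma-1+\gamma^2)$ in Eqs.~\eqref{eq:Ric}, we obtain
\begin{gather*}
 R_\varphi=U+|\FF|^2,\qquad R_0=U-|\FF|^2,\\
 R_x-R_\varphi=6\gamma^2f/\Gamma^2=f\sigma'^2 .
\end{gather*}
These are the Einstein equations. The scalar equation holds because
\[
 \Box\sigma=\frac{(\Gamma f\sigma')'}{\Gamma}
 =-\frac{2\sqrt6\,\gamma x}{\Gamma}=\frac{\dd U}{\dd\sigma}.
\]
Now $\chi=\sqrt8\artanh\gamma$ takes every positive value. For
\begin{equation}\label{eq:gamma}
 \gamma=\tanh(\pi/\sqrt8),
\end{equation}
we have $\chi=\pi$. Both charges vanish by Eq.~\eqref{eq:Q}, although $\FF$
vanishes nowhere. Rotating solutions of the conformally related theory are
known \cite{AM}, and \eqref{eq:sol} may be a limit of them. What matters here
is its uncharged member.

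The potential in this example is negative, but a positive energy density would
not restore the effect. To see this, take $k=1$, $\chi=\pi$ and
\begin{equation}\label{eq:sol2}
 \Gamma=\cosh^{-2}(t/2),\qquad f=b\,(\pi^2-t^2),
\end{equation}
where $b^{-1}=\pi\cosh^2(\pi/2)$ makes the poles smooth. By
Eqs.~\eqref{eq:Ric}, the Einstein tensor has
$\rho=\frac12(R_x+R_\varphi)=b/\Gamma^2$. If $0<\psi^2<b$, the tensor $M$ has
positive energy density as well. The pressures
$p_{x,\varphi}=\pm\frac12(R_x-R_\varphi)-R_0$ of $G$ tend uniformly to
$+\infty$ as $C\to-\infty$, while the radial pressure is $-\rho$. For
sufficiently negative $C$, both $G$ and $M$ therefore obey the weak and the
strong energy conditions. Again, $\QQ=0$ and $\FF$ has no zeros.

\section{Discussion}\label{sec:disc}

We set out to determine which assumptions the Meissner effect needs. The
derivation in Sec.~\ref{sec:iso} shows that neither axial symmetry nor
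spherical topology is among them.

\begin{theorem}\label{th:iso}
Let $\HH$ be an extremal almost isolated horizon with $\Phi_{02}\doteq0$. Its
slices may have any genus and finitely many conical points as in
Sec.~\ref{sec:AIH}. Let the electromagnetic field be stationary on $\HH$. Then
$\FF$ is uniquely determined by $q$, $X$ and $\QQ$, and it vanishes
identically if $\QQ=0$. If $X\equiv0$, then $\FF=4\pi\QQ/A$. Otherwise, the
slices are spheres and
\[
 (4\pi\QQ/A)^2=\FF(z_1)\,\FF(z_2),
\]
where $z_1,z_2$ are the two zeros of $X^z$, counted with multiplicity.
\end{theorem}

This answers the question posed in \cite{GS18}. There is no conflict with the
inclined fields that penetrate an extremal Kerr black hole \cite{BJ}. Those
are time-independent for observers at infinity, but not along $\ell^a$.

Sections~\ref{sec:ax} and \ref{sec:gen} extend the effect to anisotropic
matter and make it quantitative.

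\begin{theorem}\label{th:dec}
Let $\HH$ be a stationary extremal horizon that is either smooth or axially
symmetric with strings at the poles, as in Sec.~\ref{sec:ax}. Let (E1) hold
and let the electromagnetic field be stationary on $\HH$. Then, for every
measurable $\RR\subset\KK$,
\[
 \Big|\int_\RR\FF\,\dd S\Big|\le4\pi|\QQ|,\qquad
 \oint_\KK|\FF|\,\dd S\le2\pi^2|\QQ| .
\]
In particular, $\FF$ is uniquely determined by $q$, $X$ and $\QQ$, and no
electric or magnetic flux crosses any part of an uncharged horizon.
\end{theorem}

Both constants are optimal. The first is attained for $\RR=\KK$, and the
second by the Coulomb test field on the extremal Kerr horizon, where
$\chi=\pi/2$. The theorem allows the matter to reach and deform the horizon,
and it does not require a classification of the possible geometries.

If the electromagnetic field gravitates, Sec.~\ref{sec:charged} gives a
sharper statement.

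\begin{theorem}\label{th:KN}
In the setting of Theorem~\ref{th:dec}, let (E2) hold and let the horizon have
electric charge $Q\neq0$ and no magnetic charge. If it is non-rotating, then
$B\equiv0$. If it is rotating, then
\[
 \Big|\int_\RR B\,\dd S\Big|\le\frac{4\pi|QJ|}{Q^2+\sqrt{Q^4+4J^2}}
\]
for every measurable $\RR\subset\KK$. A smooth rotating horizon attains this
bound for some $\RR$ if and only if $q$, $X$ and $\FF$ are those of an
extremal Kerr-Newman black hole. Smooth rotating horizons also obey the area
bound \eqref{eq:BA}.
\end{theorem}

A rotating charged black hole always has a magnetic flux of its own.
Theorem~\ref{th:KN} says that no external field, however strong, and no matter
obeying the dominant energy condition can raise this flux above the
Kerr-Newman value.

Finally, the examples of Sec.~\ref{sec:ex} mark the limits of the effect.

\begin{theorem}\label{th:ex}
The theory \eqref{eq:Lag} has a smooth solution, given by Eqs.~\eqref{eq:sol}
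and \eqref{eq:gamma}, with an uncharged, axially symmetric, degenerate Killing
horizon on which the stationary flux density $\FF$ vanishes nowhere. Moreover,
Theorem~\ref{th:dec} becomes false if (E1) is replaced by the weak and the
strong energy conditions together.
\end{theorem}

In both examples, $R_{ab}\ell^b$ is a negative multiple of $\ell_a$, as it is
for the Kerr-Newman black hole. They therefore meet the energy condition of
\cite{GS18}. Hence, $\Phi_{02}\doteq0$ has to be counted among the hypotheses
of Theorem~2 of that paper and cannot be omitted from our
Theorem~\ref{th:iso}. The conclusions of \cite{GS17,GS18} for Einstein-Maxwell
theory are unaffected.

Some questions remain open. Our examples are near-horizon geometries, and we
have not shown that they arise from black holes with an asymptotic region.
Anisotropic matter combined with strings has been treated only in axial
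symmetry. Lastly, tangential currents and scalar-dependent gauge couplings
change Eq.~\eqref{eq:F} itself and require a separate analysis.

\appendix
\section{Rigidity in the presence of strings}\label{app}

The rigidity theorem quoted in Sec.~\ref{sec:ax} assumes a smooth slice. Here
we rederive the local identity behind it, following \cite{DL,Colling,KS}, and
apply it to horizons of class (b).

Let $D_AK^A=0$ in the metric \eqref{eq:NHG2}. The vector
$L=\pd_v-\frac12Cr^2\pd_r-rK$ is null and orthogonal to $\pd_A$. With
$\kappa=-r(C+K^AD_A\ln\Gamma)$ and $S_{AB}=D_{(A}K_{B)}$, its derivatives are
\begin{align*}
 \nabla_LL&=\kappa L-\tfrac12r^2\Gamma\,(D^AC)\,\pd_A,\\
 \nabla_AL&=-\tfrac12X_A\,L-r\,S_A{}^B\,\pd_B,
\end{align*}
and $\nabla_rL$ is a combination of the $\pd_A$; see Eqs.~(23)--(25) of
\cite{KS}. It follows that $\nabla_aL^a=\kappa$ and
\begin{align*}
 \nabla_aL^b\nabla_bL^a&=\kappa^2+\tfrac12r^2\Gamma X^AD_AC+r^2|S|^2,\\
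 \nabla_a(\nabla_LL)^a&=L(\kappa)+\kappa^2
   -\frac{r^2}{2\Gamma}D_A(\Gamma^2D^AC).
\end{align*}
The Ricci identity
\[
 R_{ab}L^aL^b=\nabla_a(\nabla_LL)^a-L(\nabla_aL^a)-\nabla_aL^b\nabla_bL^a
\]
then becomes
\begin{equation}
 R_{ab}L^aL^b=-r^2\Big[|S|^2+\tfrac12D_A(\Gamma D^AC+CK^A)\Big].
\end{equation}

In class (b), we have $K=k(x)\pd_\varphi$, and $k$, $\Gamma$ and $C$ are
smooth functions on $[x_-,x_+]$. The condition $R_{ab}L^aL^b\ge0$ reads
\[
 f^2k'^2+(\Gamma fC')'\le0 .
\]
The second term integrates to zero because $f(x_\pm)=0$, whatever the cone
angles. Hence, $k'=0$. The function $\Gamma fC'$ is then non-increasing and
vanishes at both ends, so that $C'=0$. This proves Eq.~\eqref{eq:rigid}.

\end{document}
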